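\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\partial}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}[1]{\:{}^{\mathrm{t}}#1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bstb}{\bar{\boldsymbol{t}}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title{Rank one proof of Ablowitz-Ladik integrability\\
of modified melting crystal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki proved that the deformed partition function of the modified
melting crystal model is, up to an elementary factor, a tau function
of the Ablowitz-Ladik reduction of the 2D Toda hierarchy.  This paper
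gives a short proof of his theorem.  The main point is that the sum
$L+\bar L$ of the two Lax operators is a matrix of rank one.  At the
initial time this holds because $L$ and $-\bar L$ come from the two
expansions of a rational function with a single finite pole.  It holds
at all times because the flows act by conjugation.  The factorization
of the Lax operators is then read off from their triangular shape,
without any appeal to the theory of rational reductions.  The partition
function is identified with the tau function by two identities of
bidiagonal matrices and a scaling argument.
\end{abstract}

\begin{flushleft}
2020 Mathematics Subject Classification: 17B65, 37K10, 81T30, 82B20\\
Key words: melting crystal, resolved conifold, free fermion,
Toda hierarchy, Ablowitz-Ladik hierarchy, rank one matrix
\end{flushleft}

\section{Introduction}

This paper revisits the work of Takasaki \cite{T12,T13} on the modified
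melting crystal model, a sum over partitions that computes the
topological string amplitude of the resolved conifold.  That work
extended a result of Nakatsu and Takasaki \cite{NT07} on the ordinary
model.  It was motivated by Brini's proposal \cite{Brini} that the
Gromov-Witten theory of the resolved conifold is governed by the
Ablowitz-Ladik hierarchy \cite{AL75}, which is equivalent to the
relativistic Toda hierarchy \cite{KMZ96,Suris97}.

Takasaki's result \cite[Theorems 2 and 4]{T13} has two parts.  The first
identifies the deformed partition function with an explicit tau function
of the 2D Toda hierarchy.  The second and main part states that the Lax
operators of this tau function are quotients
\[
  L=BC^{-1}=\tilde C^{-1}\tilde B,\qquad
  \bar L^{-1}=-CB^{-1}=-\tilde B^{-1}\tilde C
\]
of first order difference operators.  Up to the sign, this is the
condition by which Brini, Carlet and Rossi \cite{BCR} embed the
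Ablowitz-Ladik hierarchy in the 2D Toda hierarchy.

In \cite{T13} the first part rests on shift symmetries of a quantum
torus algebra, which are established by contour integration of fermion
fields.  For the second part, the four quotient expressions are computed
at the initial time.  They are carried to other times by the invariance
theorem for rational reductions \cite{BCR} (see also \cite{BCRR}): one
constructs flows on the pairs $(B,C)$, checks that they are well defined
and induce the Toda flows, and invokes uniqueness for the initial value
problem.  The later accounts and extensions known to us
\cite{T14a,T14b,T18} proceed in the same way.

We prove both parts by a shorter route.  For the main part we show that
\begin{equation}
  (L+\bar L)_{ij}=u_iv_j\qquad(i,j\in\ZZ).
\label{intro}
\end{equation}
Unlike the quotient form, this property visibly survives conjugation,
so no invariance theorem is needed.  Let $\tilde C$ and $C$ be the
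bidiagonal matrices that annihilate the column $u$ and the row $v$.
Then $\tilde CL=-\tilde C\bar L$ and $LC=-\bar LC$, and triangularity
forces these products to be bidiagonal.  This gives all four quotients
at once and at all times.  For the first part we take powers of two
identities of bidiagonal matrices.  Passing to fermions leaves additive
constants undetermined, and the dependence on the charge fixes them
without computation.

Several ingredients are borrowed.  The telescoping identities of
Lemma \ref{lem-conj}, the triangular decomposition (\ref{gpm}) and the
idea of computing at the initial time are due to Takasaki \cite{T13}.
Lemma \ref{lem-fact} is the bilinear relation of Ueno and Takasaki
\cite{UT84} in fermionic form (cf.\ \cite{AZ}).  All of these are proved
below.  It is known that a triangular part of each Ablowitz-Ladik Lax
matrix agrees with that of a rank one matrix \cite{AvM,BCR}.  Finite rank
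constraints on $L^m-\bar L^{-n}$, $m,n\ge1$, are studied in \cite{LYWC}
by analogy with the constrained KP hierarchy.  Our contribution is the
use of (\ref{intro}) in place of the reduction theory, and of scaling in
place of contour integration.  Only the textbook calculus of free
fermions \cite{MJD,AZ} is taken for granted.

Section 2 sets up the model, the fermions and the matrices.  Section 3
converts the partition function into a tau function.  Section 4, which
does not depend on Section 3, proves the main theorem.

\section{Melting crystal model}

\subsection{Partition function}

Let $q$ and $Q$ be complex numbers with $0<|q|,|Q|<1$, and fix $q^{1/2}$.
(For formal $q$ and $Q$, replace $\CC$ by $\CC(q^{1/2})((Q))$ throughout.)
Functions of $\bst=(t_1,t_2,\ldots)$ and $\bstb=(\bar t_1,\bar t_2,\ldots)$
are formal power series.  Such a series is a \emph{unit} if its constant
term is not zero.  We write $\iota(\bst)=(-t_1,t_2,-t_3,\ldots)$.

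For $s\in\ZZ$, the deformed partition function is the sum over partitions
\begin{equation}
  Z'(s,\bst,\bstb)=\sum_\lambda
  s_\lambda(q^{-\rho})s_{\tp{\lambda}}(q^{-\rho})Q^{|\lambda|+s(s+1)/2}
  e^{\sum_{k\ge1}(t_k\Phi_k(\lambda,s)+\bar t_k\Phi_{-k}(\lambda,s))}.
\label{Z-def}
\end{equation}
Here $s_\lambda$ is the Schur function, $\tp{\lambda}$ is the conjugate
partition, $q^{-\rho}=(q^{1/2},q^{3/2},\ldots)$, and
\begin{equation}
  \Phi_k(\lambda,s)=\sum_{i\ge1}
  \bigl(q^{k(\lambda_i+s-i+1)}-q^{k(s-i+1)}\bigr)
  +q^k\frac{1-q^{ks}}{1-q^k}\qquad(k\ne0).
\label{Phi}
\end{equation}

\subsection{Fermionic formulation}

We take free fermions with $\{\psi_m,\psi^*_n\}=\delta_{m+n,0}$ and
$\{\psi_m,\psi_n\}=\{\psi^*_m,\psi^*_n\}=0$.  The operator $\psi_{-j}$
creates a particle at the site $j$.  In the basis vector
$|\lambda,s\rangle$ the occupied sites are $\lambda_i+s-i+1$, $i\ge1$.
The dual basis is $\langle\lambda,s|$, and $|s\rangle=|\emptyset,s\rangle$.

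A $\ZZ\times\ZZ$ matrix $X$ is \emph{banded} if it has finitely many
non-zero diagonals.  It then defines the operator
$\hat X=\sum X_{ij}{:}\psi_{-i}\psi^*_j{:}$, normally ordered with
respect to $|0\rangle$.  With $\Delta=(i\delta_{ij})$ and
$\Lambda=(\delta_{i+1,j})$, put
\[
  L_0=\hat\Delta,\qquad W_0=\widehat{\Delta^2},\qquad
  H_k=\widehat{q^{k\Delta}},\qquad J_k=\widehat{\Lambda^k}.
\]
We have $[J_k,J_l]=k\delta_{k+l,0}$.  For $k\neq0$, the operator $J_k$
lowers $|\lambda|$ by $k$ and its matrix elements do not depend on $s$.
The operators $L_0$, $H_k$ and $W_0$ are diagonal, with eigenvalues
$|\lambda|+s(s+1)/2$, $\Phi_k(\lambda,s)$ and
\begin{equation}
  \sum_i\lambda_i(\lambda_i-2i+1)+(2s+1)|\lambda|+s(s+1)(2s+1)/6.
\label{W0}
\end{equation}

One family of vertex operators will suffice:
\[
  G_\pm(a)=\exp\Bigl(\sum_{k\ge1}\frac{a^kq^{k/2}}{k(1-q^k)}J_{\pm k}\Bigr).
\]
In the notation of \cite{T13}, $G_\pm(1)=\Gamma_\pm(q^{-\rho})$ and
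$G_\pm(-1)^{-1}=\Gamma'_\pm(q^{-\rho})$.  The two Schur functions in
(\ref{Z-def}) are $\langle s|G_+(1)|\lambda,s\rangle$ and
$\langle\lambda,s|G_-(-1)^{-1}|s\rangle$, so
\begin{equation}
  Z'(s,\bst,\bstb)=\langle s|G_+(1)\,e^{\sum t_kH_k}\,Q^{L_0}\,
  e^{\sum\bar t_kH_{-k}}\,G_-(-1)^{-1}|s\rangle.
\label{Z-fermion}
\end{equation}
Put $J(\bst)=\sum t_kJ_k$ and $\bar J(\bstb)=\sum\bar t_kJ_{-k}$.
Takasaki's tau function is
\begin{gather}
  \tau'(s,\bst,\bstb)=\langle s|e^{J(\bst)}g'e^{-\bar J(\bstb)}|s\rangle,
\label{tau}\\
  g'=q^{W_0/2}G_-(1)G_+(1)Q^{L_0}G_-(-1)^{-1}G_+(-1)^{-1}q^{-W_0/2}.
\label{g}
\end{gather}
The operators $G_+(a)^{\pm1}$ preserve finite combinations of the vectors
$|\lambda,s\rangle$, and $G_-(a)^{\pm1}$ preserve those of the dual
vectors.  Hence the only infinite sum in a Taylor coefficient of $\tau'$
is the sum over states at $Q^{L_0}$.  It is a finite combination of skew
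dual Cauchy sums and converges absolutely.

\subsection{Matrix representation}

Let $h$ be a product of powers of $q^{W_0/2}$ and $Q^{L_0}$ and of
exponentials of linear combinations of the $J_k$, with all $k$ of one
sign.  Replacing $W_0,L_0,J_k$ by $\Delta^2,\Delta,\Lambda^k$ turns $h$
into a triangular matrix $A$.  The standard rules \cite{MJD,AZ} are
\begin{equation}
  h\psi_{-j}h^{-1}=\sum_i\psi_{-i}A_{ij},\qquad
  h\hat Xh^{-1}=\widehat{AXA^{-1}}+\text{const},
\label{dictionary}
\end{equation}
where the constant is the same in all charge sectors.  We use the second
rule only when $X$ and $AXA^{-1}$ are both banded.  We write $G_\pm(a)$
also for the matrices of the vertex operators, and abbreviate
\[
  D=q^{\Delta^2/2},\qquad M=q^{-1/2}\Lambda.
\]

\begin{lemma}\label{lem-conj}
We have $D^{-1}\Lambda D=Mq^\Delta$, $x^\Delta Mx^{-\Delta}=x^{-1}M$
for $x\ne0$, and
\begin{equation}
\begin{aligned}
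  G_+(a)q^\Delta G_+(a)^{-1}&=(1-aM)q^\Delta,\\
  G_-(a)^{-1}q^\Delta G_-(a)&=(1-aM^{-1})q^\Delta.
\end{aligned}
\label{conj}
\end{equation}
\end{lemma}

\begin{proof}
For the first two identities, compare the $(i,i+1)$ entries.  Next,
\[
  G_+(a)=\prod_{i\ge1}(1-aq^iM)^{-1},\qquad
  G_-(a)=\prod_{i\ge0}(1-aq^iM^{-1})^{-1}.
\]
Moving $q^\Delta$ to the right replaces $M$ by $q^{-1}M$, and the
products in (\ref{conj}) telescope.
\end{proof}

Since $G_\pm(a)$ commutes with $M$, the conjugations in (\ref{conj})
multiply any matrix $f(M)q^\Delta$, where $f$ is a Laurent series in
$M^{\pm1}$, by $1-aM^{\pm1}$ from the left.  The inverse conjugations
divide by this factor.

\section{Partition function as tau function}

\paragraph{First step:}
Lemma \ref{lem-conj} gives two identities of bidiagonal matrices,
\begin{equation}
\begin{aligned}
  G_+(1)q^\Delta G_+(1)^{-1}&=(1-M)q^\Delta
    =-G_-(1)^{-1}D^{-1}\Lambda DG_-(1),\\
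  G_-(-1)q^{-\Delta}G_-(-1)^{-1}&=q^{-\Delta}(1+M^{-1})
    =G_+(-1)^{-1}D^{-1}\Lambda^{-1}DG_+(-1).
\end{aligned}
\label{bidiagonal}
\end{equation}
The outer members of the second line are the inverses of
$(1+M^{-1})^{-1}q^\Delta$ and $M(1+M)^{-1}q^\Delta$, respectively.

\paragraph{Second step:}
Put $\tilde H_k=H_k-q^k/(1-q^k)$ for $k\ne0$.  We claim that for $k\ge1$
\begin{equation}
\begin{aligned}
  G_+(1)\tilde H_kG_+(1)^{-1}
    &=(-1)^kG_-(1)^{-1}q^{-W_0/2}J_kq^{W_0/2}G_-(1),\\
  G_-(-1)\tilde H_{-k}G_-(-1)^{-1}
    &=G_+(-1)^{-1}q^{-W_0/2}J_{-k}q^{W_0/2}G_+(-1).
\end{aligned}
\label{HJ}
\end{equation}
Raise (\ref{bidiagonal}) to the $k$-th power and apply (\ref{dictionary}).
This proves each line of (\ref{HJ}) up to an additive constant that does
not depend on $s$.  On the other hand, by (\ref{Phi}) and (\ref{W0}), the
matrix elements of $\tilde H_{\pm k}$ and of
$q^{-W_0/2}J_{\pm k}q^{W_0/2}$ depend on $s$ only through an overall
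factor $q^{\pm ks}$.  Those of the vertex operators do not depend on $s$.
The constant is therefore proportional to $q^{\pm ks}$, and so it is zero.

\paragraph{Third step:}
Exponentiate (\ref{HJ}), and use $\langle s|G_-(1)^{-1}=\langle s|$ and
$G_+(-1)|s\rangle=|s\rangle$:
\begin{align*}
  \langle s|G_+(1)e^{\sum t_k\tilde H_k}
  &=\langle s|q^{-W_0/2}e^{J(\iota(\bst))}q^{W_0/2}G_-(1)G_+(1),\\
  e^{\sum\bar t_k\tilde H_{-k}}G_-(-1)^{-1}|s\rangle
  &=G_-(-1)^{-1}G_+(-1)^{-1}q^{-W_0/2}e^{\bar J(\bstb)}q^{W_0/2}|s\rangle.
\end{align*}
Insert these in (\ref{Z-fermion}).  The outermost factors $q^{\mp W_0/2}$
give reciprocal scalars, and the operator between the two exponentials is
$g'$.  Since $q^{-k}/(1-q^{-k})=-1/(1-q^k)$, we have proved the first
part of Takasaki's result.

\begin{theorem}\label{thm-tau}
The partition function (\ref{Z-def}) and the tau function (\ref{tau})
satisfy
\[
  Z'(s,\bst,\bstb)
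  =\exp\Bigl(\sum_{k\ge1}\frac{q^kt_k-\bar t_k}{1-q^k}\Bigr)
   \tau'(s,\iota(\bst),-\bstb).
\]
\end{theorem}

\section{Relation to Ablowitz-Ladik hierarchy}

\subsection{Reduction of 2D Toda hierarchy}

We identify a difference operator $\sum a_n(s)e^{n\rd_s}$ with the matrix
$\sum a_n\Lambda^n$, where $a_n=\diag(a_n(s))$.  Let $\calA_-$
(resp.\ $\calA_+$) consist of the power series in $\bst,\bstb$ each of
whose coefficients is a matrix with only finitely many positive
(resp.\ negative) powers of $\Lambda$.  These are associative rings.
A lower (resp.\ upper) triangular matrix with units on the diagonal is
invertible in $\calA_-$ (resp.\ $\calA_+$).  Elements of
$\calA_0=\calA_-\cap\calA_+$ have banded coefficients, so they multiply
arbitrary matrices, rows and columns associatively.  All these products
are finite sums at each order in $\bst,\bstb$.

The 2D Toda hierarchy \cite{UT84} concerns a matrix $L=\Lambda+\cdots$ in
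descending powers of $\Lambda$ and a matrix $\bar L=a\Lambda+\cdots$ in
ascending powers, where the $a(s)$ are units.  Its equations are
\begin{equation}
  \frac{\rd X}{\rd t_k}=[(L^k)_{\ge0},X],\qquad
  \frac{\rd X}{\rd\bar t_k}=[(\bar L^{-k})_{<0},X]\qquad(X=L,\bar L),
\label{Lax}
\end{equation}
where the subscripts select powers of $\Lambda$.  The Ablowitz-Ladik
hierarchy \cite{BCR} is the restriction of (\ref{Lax}) to
\begin{equation}
  L=BC^{-1},\quad\bar L^{-1}=CB^{-1},\qquad
  B=\Lambda-b,\quad C=1-c\Lambda^{-1}.
\label{AL}
\end{equation}
Here $b$ and $c$ are diagonal, $B$ is inverted in $\calA_+$, and $C$ is
inverted in $\calA_-$.

\subsection{Factorization problem}

We have $Q^{L_0}G_-(a)=G_-(Qa)Q^{L_0}$.  By the commutation relations of
the $J_k$, moving $G_+(1)$ to the right of $G_-(-Q)^{-1}$ produces the
non-zero scalar $Z'=\prod_{n\ge1}(1+Qq^n)^n$.  Hence $g'=Z'g_-g_+$ with
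\begin{equation}
\begin{aligned}
  g_-&=q^{W_0/2}G_-(1)G_-(-Q)^{-1}q^{-W_0/2},\\
  g_+&=q^{W_0/2}G_+(1)Q^{L_0}G_+(-1)^{-1}q^{-W_0/2}.
\end{aligned}
\label{gpm}
\end{equation}
In particular $\tau'(s,\bszero,\bszero)=Z'Q^{s(s+1)/2}$, so
$\tau'(s,\bst,\bstb)$ is a unit.  Let $U_-$ and $U_+$ be the lower and
upper triangular matrices of $g_-$ and $g_+$.  The matrix of $g'$ is
$U'=U_-U_+$.

Put $E=\exp(\sum t_k\Lambda^k)$ and $\bar E=\exp(\sum\bar t_k\Lambda^{-k})$.
The factorization problem $EU'\bar E^{-1}=W^{-1}\bar W$ asks for a lower
triangular $W$ with diagonal entries $1$ and an upper triangular $\bar W$
with units on the diagonal.  Products of lower with upper triangular
matrices involve infinite sums and need not be associative \cite{BCR}.
We therefore read this formal equation in the bilinear form of
\cite{UT84}, with the two kinds of factors on opposite sides:
\begin{equation}
  WEU_-=\bar W\bar EU_+^{-1}=:V.
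\label{MFP}
\end{equation}
The next lemma uses nothing about the model except $g'=Z'g_-g_+$.  It
also shows that (\ref{MFP}) selects the solution considered in
\cite{T13}, whose tau function is $\tau'$ and whose initial values are
$W=U_-^{-1}$ and $\bar W=U_+$.  The subscript ``in'' denotes the value at
$\bst=\bstb=\bszero$.

\begin{lemma}\label{lem-fact}
Problem (\ref{MFP}) has a unique solution.  The matrix $V$ is invertible
in $\calA_0$, and $V_\ini=1$.  The matrices $L=W\Lambda W^{-1}$ and
$\bar L=\bar W\Lambda\bar W^{-1}$ solve (\ref{Lax}) with tau function
$\tau'$, and
\begin{equation}
  L=V(U_-^{-1}\Lambda U_-)V^{-1},\qquad
  \bar L=V(U_+\Lambda U_+^{-1})V^{-1}.
\label{evolution}
\end{equation}
\end{lemma}

\begin{proof}
Put $h_-=e^{J(\bst)}g_-$ and $h_+=Z'g_+e^{-\bar J(\bstb)}$, and write
$\tau'_i=\tau'(i,\bst,\bstb)=\langle i|h_-h_+|i\rangle$.  Define
\[
  W_{ij}=\frac{\langle i|\psi_{-j}h_-h_+|i-1\rangle}{\tau'_{i-1}},\qquad
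  \bar W_{ij}=\frac{\langle i|h_-h_+\psi_{-j}|i-1\rangle}{\tau'_{i-1}}.
\]
These matrices are triangular, because $\langle i|\psi_{-j}=0$ for $j>i$
and $\psi_{-j}|i-1\rangle=0$ for $j<i$.  Their diagonal entries are $1$
and $\tau'_i/\tau'_{i-1}$.  Now consider
$\langle i|h_-\psi_{-j}h_+|i-1\rangle/\tau'_{i-1}$.  By (\ref{dictionary}),
moving $\psi_{-j}$ to the left gives $(WEU_-)_{ij}$, and moving it to the
right gives $(\bar W\bar EU_+^{-1})_{ij}$.  This proves (\ref{MFP}).

With $[z]=(z,z^2/2,z^3/3,\ldots)$, the bosonization formulas \cite{MJD,AZ}
\[
  \sum_jz^j\langle s|\psi_{-j}=z^s\langle s-1|e^{-J([z^{-1}])},\qquad
  \sum_jz^j\psi_{-j}|s-1\rangle=z^se^{\bar J([z])}|s\rangle
\]
turn the definitions of $W$ and $\bar W$ into
\[
  \sum_jW_{sj}z^{j-s}
  =\frac{\tau'(s-1,\bst-[z^{-1}],\bstb)}{\tau'(s-1,\bst,\bstb)},\qquad
  \sum_j\bar W_{sj}z^{j-s}
  =\frac{\tau'(s,\bst,\bstb-[z])}{\tau'(s-1,\bst,\bstb)}.
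\]
These are the relations that define the tau function of $(W,\bar W)$.

For any solution of (\ref{MFP}), the left side lies in $\calA_-$ and the
right side in $\calA_+$, so $V\in\calA_0$.  The matrix $V_\ini$ is both
upper triangular and lower unitriangular, hence equals $1$.  The geometric
series then inverts $V$ in $\calA_0$.  For two solutions,
$W_1W_2^{-1}=V_1V_2^{-1}=\bar W_1\bar W_2^{-1}$ equals $1$ for the same
reason, which proves uniqueness.  Since $E$ and $\bar E$ commute with
$\Lambda$, (\ref{MFP}) implies (\ref{evolution}).  Finally,
differentiating (\ref{MFP}) gives
\begin{align*}
  (\rd_{t_k}V)V^{-1}&=(\rd_{t_k}W)W^{-1}+L^k
     =(\rd_{t_k}\bar W)\bar W^{-1},\\
  (\rd_{\bar t_k}V)V^{-1}&=(\rd_{\bar t_k}W)W^{-1}
     =(\rd_{\bar t_k}\bar W)\bar W^{-1}+\bar L^{-k}.
\end{align*}
Here $(\rd W)W^{-1}$ is strictly lower triangular and
$(\rd\bar W)\bar W^{-1}$ is upper triangular.  The two lines therefore
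equal $(L^k)_{\ge0}$ and $(\bar L^{-k})_{<0}$.  These are the Sato
equations, and with (\ref{evolution}) they yield (\ref{Lax}).
\end{proof}

\subsection{Sum of Lax operators}

\begin{lemma}\label{lem-rank}
There are a column $u$ and a row $v$, all of whose entries are units,
such that $L+\bar L=uv$.
\end{lemma}

\begin{proof}
Start from $D^{-1}\Lambda D=Mq^\Delta$ and apply Lemma \ref{lem-conj} to
the factors in (\ref{gpm}).  In $L_\ini=U_-^{-1}\Lambda U_-$, the function
$M$ is multiplied by $1-M^{-1}$ and divided by $1+QM^{-1}$.  In
$\bar L_\ini=U_+\Lambda U_+^{-1}$, it is divided by $1+M$, then $M$ is
replaced by $M/Q$, and the result is multiplied by $1-M$.  Thus
\begin{equation}
  D^{-1}L_\ini D=\frac{M(1-M^{-1})}{1+QM^{-1}}\,q^\Delta,\qquad
  D^{-1}\bar L_\ini D=\frac{M(1-M)}{Q+M}\,q^\Delta.
\label{initial}
\end{equation}
The first fraction and the negative of the second are the expansions at
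$M=\infty$ and $M=0$ of the same rational function
\[
  \frac{M(M-1)}{M+Q}=M-1-Q+\frac{Q(1+Q)}{M+Q}.
\]
The difference of these expansions is $-(1+Q)\sum_{n\in\ZZ}(-M/Q)^n$,
whose $(i,j)$ entry is $-(1+Q)(-Qq^{1/2})^{i-j}$.  Hence
$L_\ini+\bar L_\ini=u_\ini v_\ini$, where
\begin{equation}
  (u_\ini)_i=(-Q)^iq^{i(i+1)/2},\qquad
  (v_\ini)_j=-(1+Q)(-Q)^{-j}q^{-j(j-1)/2}.
\label{uv}
\end{equation}
By (\ref{evolution}), $L+\bar L=uv$ with $u=Vu_\ini$ and
$v=v_\ini V^{-1}$.  The constant terms of their entries are the non-zero
numbers (\ref{uv}).
\end{proof}

\subsection{Identification of solution}

Define $C=1-c\Lambda^{-1}$ and $\tilde C=1-\tilde c\Lambda^{-1}$ by
\[
  c(s)=v_{s-1}/v_s,\qquad\tilde c(s)=u_s/u_{s-1},
\]
so that $vC=0$ and $\tilde Cu=0$.  Lemma \ref{lem-rank} gives
\begin{equation}
  B:=LC=-\bar LC,\qquad\tilde B:=\tilde CL=-\tilde C\bar L.
\label{B}
\end{equation}
The matrices $LC$ and $\tilde CL$ are $\Lambda$ plus non-positive powers
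of $\Lambda$, while $\bar LC$ and $\tilde C\bar L$ contain no negative
powers.  Therefore $B=\Lambda-b$ and $\tilde B=\Lambda-\tilde b$ with $b$
and $\tilde b$ diagonal.  The diagonal entries in (\ref{B}) give
\[
  b(s)=-\bar L_{s,s+1}\,c(s+1),\qquad
  \tilde b(s)=-\tilde c(s)\,\bar L_{s-1,s}.
\]
These are units, since $\bar L_{s,s+1}=\bar W_{ss}/\bar W_{s+1,s+1}$.
So $B$ and $\tilde B$ are invertible in $\calA_+$, and (\ref{B}) can be
solved for $L$ in $\calA_-$ and for $\bar L^{-1}$ in $\calA_+$.  The
initial values of $b,\tilde b,c,\tilde c$ follow from (\ref{uv}) and
$(\bar L_\ini)_{s,s+1}=Q^{-1}$.  Lastly, replacing $\bar L$ by $-\bar L$
multiplies $(\bar L^{-k})_{<0}$ by $(-1)^k$, so $(L,-\bar L)$ solves
(\ref{Lax}) in the times $\bst,\iota(\bstb)$.  Together with
Lemma \ref{lem-fact}, this proves the main theorem.

\begin{theorem}\label{thm-AL}
The solution of the 2D Toda hierarchy defined by the factorization
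problem for $U'$ has the tau function (\ref{tau}).  For all $\bst,\bstb$
its Lax operators satisfy
\[
  L=BC^{-1}=\tilde C^{-1}\tilde B,\qquad
  \bar L^{-1}=-CB^{-1}=-\tilde B^{-1}\tilde C,
\]
where $B=\Lambda-b$, $\tilde B=\Lambda-\tilde b$, $C=1-c\Lambda^{-1}$ and
$\tilde C=1-\tilde c\Lambda^{-1}$.  At $\bst=\bstb=\bszero$,
\[
  b(s)=\tilde b(s)=q^s,\qquad c(s)=-Qq^{s-1},\qquad\tilde c(s)=-Qq^s.
\]
Thus $(L,-\bar L)$ solves the Ablowitz-Ladik hierarchy (\ref{AL}) in the
times $\bst$ and $\iota(\bstb)$.
\end{theorem}

\begin{remark}
The equations for $B$ and $C$ from which the reduction theory of
\cite{BCR} starts were not used, but they follow.  Let $\rd$ be one of the
derivations in (\ref{Lax}) and $P$ its generator, so that $\rd X=[P,X]$.
Put
\[
  R_-=C^{-1}(PC-\rd C)\in\calA_-,\qquad R_+=B^{-1}(PB-\rd B)\in\calA_+.
\]
Differentiating $B=LC$ and $C=-\bar L^{-1}B$ shows that $B$ and $C$ both
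annihilate $R_+-R_-$.  Hence so does the invertible matrix
$B-\Lambda C=\diag(u_sv_s)$.  Thus $R_+=R_-=:R$, and
\[
  \rd B=PB-BR,\qquad\rd C=PC-CR.
\]
For $\rd=\rd_{t_k}$, the matrix $R_+$ is upper triangular and
$R_--(C^{-1}B)^k$ is strictly lower triangular, so
$R=((C^{-1}B)^k)_{\ge0}$.  For $\rd=\rd_{\bar t_k}$, the matrix $R_-$ is
strictly lower triangular and $R_+-(-B^{-1}C)^k$ is upper triangular, so
$R=(-1)^k((B^{-1}C)^k)_{<0}$.  These are the equations of \cite{BCR} in
the times $\bst,\iota(\bstb)$.
\end{remark}

\end{document}
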